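\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Moving Minima and Maxima Maximize Run Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How likely can a run of $N$ ones be in a stationary $m$-dependent binary process in which a single one has probability $\alpha$? Gandolfi, Keane and de Valk answered this in 1989 for $m=1$ and $N=2$. We show that for all $m$, all $N$ and all $\alpha \geq 1/2$ the answer is $\alpha^{(N+m)/(m+1)}$, which is attained by a moving minimum of independent bits. The constant $1/2$ is best possible for every $m$, while for long runs the formula remains valid down to exponentially small densities. For $m=1$ we solve the problem completely: for every $N \geq 2$ and every $\alpha$, the only extremal processes are moving minima or moving maxima. This dichotomy fails whenever $m+1$ is composite. As applications, we obtain sharp bounds for maxima of $m$-dependent sequences, for the number of words with prescribed factors, and for the sum of the entries of a power of a matrix.
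\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the largest possible probability of a run of ones in a binary process with a finite range of dependence. The processes in question are the following.

\begin{definition}[$m$-Dependent Process]
Let $m \geq 1$. A stationary process $X = (X_i)_{i \in \mathbb{Z}}$ is \emph{$m$-dependent} if $(X_i)_{i \leq 0}$ is independent of $(X_i)_{i > m}$. If $X$ takes values in $\{0,1\}$, its \emph{run probabilities}, or \emph{$N$-correlations}, are
\[p_N(X) = \PP(X_1 = \dots = X_N = 1),\]
and its \emph{density} is $p_1(X)$.
\end{definition}

For $\alpha \in (0,1)$, the problem is to determine
\[\cR_{m,N}(\alpha) = \sup \{p_N(X) : X \text{ is a stationary $m$-dependent binary process of density } \alpha\}.\]
There are two natural candidates for an extremal process.

\begin{definition}[Moving Minimum and Moving Maximum]
Let $(\eta_i)_{i \in \mathbb{Z}}$ be independent bits with $\PP(\eta_i = 1) = h$. The \emph{moving minimum} of density $\alpha$ is $X_i = \min(\eta_i, \dots, \eta_{i+m})$ with $h = \alpha^{1/(m+1)}$. The \emph{moving maximum} of density $\alpha$ is $X_i = \max(\eta_i, \dots, \eta_{i+m})$ with $h = 1-(1-\alpha)^{1/(m+1)}$. We write $C_{m,N}(\alpha)$ and $S_{m,N}(\alpha)$ for their respective run probabilities. In particular,
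\[C_{m,N}(\alpha) = \alpha^{(N+m)/(m+1)}.\]
\end{definition}

If $m+1$ divides $N-1$, then $\cR_{m,N} = C_{m,N}$, simply because $X_1, X_{m+2}, X_{2m+3}, \dots$ are independent. The first case not of this form is $m=1$, $N=2$. It was initially studied for \emph{two-block factors}, the processes $X_i = f(U_i, U_{i+1})$ with $(U_i)$ independent and identically distributed. There it amounts to a question about the square of a $0$--$1$ matrix, treated by Katz \cite{katz} and Aharoni \cite{aharoni}; see de Valk \cite{devalk88} for the probabilistic formulation. Gandolfi, Keane and de Valk then settled this case for all one-dependent processes.

\begin{theorem}[Gandolfi, Keane and de Valk \cite{gkv}]
\label{thm:gkv}
We have
\[\cR_{1,2}(\alpha) = \begin{cases} S_{1,2}(\alpha) = 2\alpha - 1 + (1-\alpha)^{3/2} & \alpha \leq 1/2, \\ C_{1,2}(\alpha) = \alpha^{3/2} & \alpha \geq 1/2. \end{cases}\]
The extremal process is unique in law, except at $\alpha = 1/2$, where there are exactly two.
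\end{theorem}

The larger class matters: there are one-dependent binary processes that are not two-block factors \cite{agkv}, and for them there is no matrix to rearrange. The monograph \cite{devalk94} gives an account of this theory. Runs in finitely dependent processes have also been studied through limit theorems \cite{janson}, approximations for $\alpha$ near $1$ \cite{haiman}, and lower bounds \cite{alonfeldheim}.

For longer runs, the closest earlier results come from graph theory. If $f$ is symmetric, then $p_N$ is the density of the $N$-edge path in a graphon of edge density $\alpha$. The moving minimum and maximum correspond to the quasi-clique and the quasi-star, which explains the letters $C$ and $S$. One of these two is optimal among symmetric two-block factors, as shown by Ahlswede and Katona \cite{ak} for $N=2$, by Nagy \cite{nagy} for $N=4$, and recently by Yang and Zeng \cite{yangzeng} for every even $N$. For $\cR_{m,N}$ itself, we know of no earlier determination beyond Theorem \ref{thm:gkv} and the divisible case.

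Our first result determines $\cR_{m,N}$ on $[1/2,1)$ for every range of dependence and every run length.

\begin{theorem}
\label{thm:half}
For all $m, N \geq 1$ and all $\alpha \geq 1/2$,
\[\cR_{m,N}(\alpha) = \alpha^{(N+m)/(m+1)}.\]
For every $m$ and every $\alpha < 1/2$, this formula fails at $N=2$.
\end{theorem}

As the run gets longer, the range of densities on which the formula can fail shrinks exponentially.

\begin{theorem}
\label{thm:long}
Let $k = \lfloor (N-1)/(m+1) \rfloor$. If $k \geq 1$ and $\alpha \geq 1/(1+2^{k-1})$, then
\[\cR_{m,N}(\alpha) = \alpha^{(N+m)/(m+1)}.\]
If $m+1$ does not divide $N-1$, this formula fails for all $\alpha < (m+1)^{-(m+1)(k+1)}$.
\end{theorem}

For one-dependent processes we handle all of the remaining densities too, and so extend Theorem \ref{thm:gkv} to every $N$.

\begin{theorem}
\label{thm:one}
For all $N \geq 2$ and all $\alpha \in (0,1)$,
\[\cR_{1,N}(\alpha) = \max\{C_{1,N}(\alpha), S_{1,N}(\alpha)\}.\]
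Every process attaining this value has the law of the moving minimum or of the moving maximum.
\end{theorem}

Counting binary words of length $N+1$ with no two adjacent zeros makes the second term explicit:
\begin{equation}
\label{eq:star}
S_{1,N}(\alpha) = \sum_{j=0}^{\lfloor N/2 \rfloor + 1} \binom{N+2-j}{j} (1-h)^j h^{N+1-j}, \qquad h = 1 - \sqrt{1-\alpha}.
\end{equation}

For $m \geq 2$ we do not determine $\cR_{m,N}$ at the low densities left over by Theorems \ref{thm:half} and \ref{thm:long}. We do show that the direct analogue of Theorem \ref{thm:one} is false there.

\begin{theorem}
\label{thm:composite}
If $m+1$ is composite, then there are infinitely many $N$ such that
\[\cR_{m,N}(\alpha) > \max\{C_{m,N}(\alpha), S_{m,N}(\alpha)\}\]
for all sufficiently small $\alpha$, depending on $m$ and $N$. For $m=3$ one can take $N=14$.
\end{theorem}

The upper bounds rest on three elementary inequalities between run probabilities, given in Section \ref{sec:prelim}. They imply that a process which beats the moving minimum at one length must fall far behind it at all large lengths. This decay lets us sum the inequalities over all lengths, which gives Theorem \ref{thm:half}, and apply a maximum principle to them, which gives Theorem \ref{thm:one}. Section \ref{sec:main} contains these arguments. Section \ref{sec:apps} contains the applications and the proof of Theorem \ref{thm:composite}.

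\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation}
Unless stated otherwise, $X$ is a stationary $m$-dependent binary process of density $\alpha \in (0,1)$. We put
\[r = m+1, \qquad x = \alpha^{1/r},\]
and abbreviate $p_N(X)$, $C_{m,N}(\alpha)$ and $S_{m,N}(\alpha)$ to $p_N$, $C_N$ and $S_N$. Thus $C_N = \alpha x^{N-1}$. We measure run probabilities against the moving minimum by setting
\[u_N = p_N / C_N, \qquad s_N = S_N / C_N,\]
so that $u_1 = s_1 = 1$. For a binary word $w$ of length $n$, we write $[w]$ for the probability that $X_1 \cdots X_n = w$. The word consisting of $a$ ones is $1^a$.

\subsection{Basic Properties of Run Probabilities}
By stationarity $p_N - p_{N+1} = [01^N]$. Hence both $p_N$ and $p_N - p_{N+1}$ are nonnegative and nonincreasing in $N$. Finite dependence gives the following further constraints.

\begin{lemma}
\label{lem:three}
For all integers $a \geq 1$ and $t \geq 0$,
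\begin{align}
p_{a+r} &\leq \alpha p_a, \label{eq:p1} \\
p_{a+r} - p_{a+r+t} &\leq (\alpha - p_{t+1}) p_a, \label{eq:p2} \\
2 p_a p_{a+r} &\leq \alpha p_a^2 + p_{2a+2r-1}. \label{eq:p3}
\end{align}
If $m=1$, then the right side exceeds the left by exactly $[1^a01]$ in \eqref{eq:p1}, by $[1^a010]$ in \eqref{eq:p2} with $t=1$, and by $[1^a0101^a]$ in \eqref{eq:p3}.
\end{lemma}

\begin{proof}
Let $A(i,j)$ be the event $X_i = \dots = X_j = 1$, and let $c = a+r$. Events determined by intervals at mutual distance at least $r$ are independent. Inequalities \eqref{eq:p1} and \eqref{eq:p2} therefore follow from the inclusions
\[A(1,c) \subseteq A(1,a) \cap A(c,c), \qquad A(1,c) \setminus A(1,c+t) \subseteq A(1,a) \cap \big(A(c,c) \setminus A(c,c+t)\big).\]
For \eqref{eq:p3}, let $n = 2c-1$. The event $E = A(1,a) \cap A(c,c) \cap A(c+r,n)$ has probability $\alpha p_a^2$. It contains the events
\[E_1 = A(1,c) \cap A(c+r,n), \qquad E_2 = A(1,a) \cap A(c,n),\]
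each of probability $p_a p_{a+r}$. Since $E_1 \cap E_2 = A(1,n)$, the inequality $\PP(E_1 \cup E_2) \leq \PP(E)$ is \eqref{eq:p3}.

When $m=1$, each gap between the intervals above is a single site. In each of the three inclusions, the difference of the two sides is the part of the larger event on which every gap is filled with a zero. This gives the three words in the statement.
\end{proof}

We have $C_{a+r} = \alpha C_a$ and $C_{2a+2r-1} = \alpha C_a^2$, so after normalization the three inequalities read
\begin{align}
u_{a+r} &\leq u_a, \label{eq:u1} \\
u_{a+r} &\leq (1 - x^t u_{t+1}) u_a + x^t u_{a+r+t}, \label{eq:u2} \\
2 u_a u_{a+r} &\leq u_a^2 + u_{2a+2r-1}. \label{eq:u3}
\end{align}
The coefficient $1 - x^t u_{t+1} = 1 - p_{t+1}/\alpha$ is nonnegative. We can now prove the decay mentioned in the introduction.

\begin{lemma}
\label{lem:decay}
Let $M = \sup_N u_N$ and suppose that $M > 1$. Then $M = u_{t+1}$ for some $1 \leq t \leq m$, and $\sum_N u_N < \infty$.
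\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:u1} and $u_1 = 1$. Let $U_n = u_1 + \dots + u_n$. As the sequence $(u_N)$ is bounded, $\sum_{a=1}^n u_{a+j} = U_n + O(1)$ for each fixed $j$. Summing \eqref{eq:u2} over $1 \leq a \leq n$ gives
\[U_n \leq (1 - x^t M + x^t) U_n + O(1).\]
Thus $x^t (M-1) U_n$ is bounded as $n \to \infty$.
\end{proof}

\subsection{One-Dependent Processes}
Let $m=1$. We use two standard facts, for which see \cite{agkv, devalk94}. First,
\begin{equation}
\label{eq:word}
[1^a 0 1^b] = p_a p_b - p_{a+b+1} = C_{a+b+1} (u_a u_b - u_{a+b+1}) \qquad (a, b \geq 1).
\end{equation}
Second, the run probabilities determine the law of $X$. Indeed, the probability that $X$ equals $1$ throughout a finite set is a product of run probabilities, one for each maximal interval of the set, and inclusion--exclusion then gives the probability of every word.

The moving maximum never contains the word $010$, since a bit $\eta_i = 1$ forces $X_{i-1} = X_i = 1$. It contains $1^a01$ with positive probability. So Lemma \ref{lem:three} gives, for all $a \geq 1$,
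\begin{align}
s_{a+2} &< s_a, \label{eq:s1} \\
s_{a+2} &= (1 - x s_2) s_a + x s_{a+3}, \label{eq:s2} \\
2 s_a s_{a+2} &= s_a^2 + s_{2a+3}. \label{eq:s3}
\end{align}
In particular $s_N < 1$ for odd $N \geq 3$. The constant sequence $1$, which represents the moving minimum, also satisfies \eqref{eq:s2} and \eqref{eq:s3}.

\section{Run Maximization Results}
\label{sec:main}

\subsection{A Summation Argument and Results for High Densities}
Suppose that some process beats the moving minimum. We choose the length at which it does so by the largest factor, and add up the corresponding inequalities \eqref{eq:p2} with weights that make the long runs cancel. What remains involves only short runs, and it is incompatible with $\alpha \geq 1/2$.

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $\alpha \geq 1/2$. The moving minimum attains the stated value, so we must show that $u_N \leq 1$ for all $N$. Suppose not, and take $1 \leq t \leq m$ as in Lemma \ref{lem:decay}. Put $z = 1/x$, so that
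\[1 < z^t < z^r = 1/\alpha \leq 2.\]
It is convenient to shift the index. For $j \geq 0$ let
\[P_j = p_{j+1}, \qquad g_j = P_j - P_{j+1}.\]
Then $z^j P_j = \alpha u_{j+1}$. Since $u_{t+1} > 1$ and $u_t \leq u_{t+1}$, we have
\begin{equation}
\label{eq:choice}
z^t P_t > \alpha \qquad \text{and} \qquad g_{t-1} \leq (1 - 1/z) P_{t-1}.
\end{equation}

\begin{claim}
\label{claim:sum}
$\displaystyle \sum_{j=0}^{t-1} z^{r+j} P_{r+j} \leq (z^t - 1) \sum_{j=0}^{r-1} z^j P_j$.
\end{claim}

\begin{proof}
The sums $T_i = \sum_{j \geq i} z^j P_j$ are finite by Lemma \ref{lem:decay}. By \eqref{eq:p2} and \eqref{eq:choice},
\[P_{a+r} - P_{a+r+t} \leq (\alpha - P_t) P_a \leq \alpha (1 - z^{-t}) P_a \qquad (a \geq 0).\]
Multiplying by $z^{a+r+t}$ and summing over $a \geq 0$ gives $z^t T_r - T_{r+t} \leq (z^t - 1) T_0$. Equivalently, $T_r - T_{r+t} \leq (z^t - 1)(T_0 - T_r)$, which is the claim.
\end{proof}

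Next we bound the left side of Claim \ref{claim:sum} from below. Inequality \eqref{eq:p2} with $a=1$ says that $P_r - P_{r+j} \leq \alpha(\alpha - P_j)$ for all $j \geq 0$, that is,
\[z^r P_{r+j} \geq z^r P_r - \alpha + P_j.\]
Set
\[W = \sum_{j=0}^{t-1} z^j = \frac{z^t - 1}{z-1}, \qquad H = \sum_{j=0}^{t-1} z^j P_j.\]
Claim \ref{claim:sum} now yields
\begin{equation}
\label{eq:middle}
W (z^r P_r - \alpha) + H \leq (z^t - 1) H + W (z-1) \sum_{j=t}^{r-1} z^j P_j.
\end{equation}
Summation by parts gives
\[(z-1) \sum_{j=t}^{r-1} z^j P_j = z^r P_r - z^t P_t + \sum_{j=t}^{r-1} z^{j+1} g_j.\]
When we substitute this in \eqref{eq:middle}, the terms containing $z^r P_r$ cancel, leaving
\begin{equation}
\label{eq:final}
(2 - z^t) \frac{H}{W} \leq \alpha - z^t P_t + \sum_{j=t}^{r-1} z^{j+1} g_j.
\end{equation}

The ratio $H/W$ is a weighted average of $P_0, \dots, P_{t-1}$, so the left side of \eqref{eq:final} is at least $(2 - z^t) P_{t-1}$. The sequence $(g_j)$ is nonincreasing, so by \eqref{eq:choice} the right side is strictly less than
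\[g_{t-1} \sum_{j=t}^{r-1} z^{j+1} = g_{t-1} \frac{z^r - z^t}{1 - 1/z} \leq (z^r - z^t) P_{t-1} \leq (2 - z^t) P_{t-1}.\]
This contradiction proves the first assertion.

For the second, let $\varphi(y) = y - y^{1+1/r}$. The word $10$ has probability $\varphi(\alpha)$ in the moving minimum and $\varphi(1-\alpha)$ in the moving maximum. Hence $S_2 - C_2 = \varphi(\alpha) - \varphi(1-\alpha)$. This function of $\alpha$ vanishes at $0$ and at $1/2$. It is strictly concave between them, because $\varphi''$ is strictly increasing. So $S_2 > C_2$ for $0 < \alpha < 1/2$.
\end{proof}

\subsection{Extension to Lower Densities for Long Runs}
For long runs we bring in the quadratic inequality \eqref{eq:u3}. It halves the excess over the moving minimum each time the length grows by $r$. Once the excess is small enough, a single application of \eqref{eq:u2} removes it.

\begin{proof}[Proof of Theorem \ref{thm:long}]
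Let $M_j = \sup_{a \geq jr+1} u_a$ and $M = M_0$. Each of these suprema is attained, by \eqref{eq:u1}. Since $N \geq kr+1$, it suffices to show that $M_k \leq 1$. Suppose instead that $M_k > 1$. Then $M_j > 1$ for all $j \leq k$, and we take $t$ as in Lemma \ref{lem:decay}.

Let $0 \leq j < k$, and choose $a \geq jr+1$ with $u_{a+r} = M_{j+1}$. We have $u_{2a+2r-1} \leq M_{j+1} \leq u_a$, so \eqref{eq:u3} gives $2 u_a M_{j+1} \leq u_a^2 + u_a$. Therefore $M_{j+1} \leq (M_j + 1)/2$, and by induction
\[M_{k-1} \leq 1 + \gamma, \qquad \text{where } \gamma = 2^{1-k}(M-1) > 0.\]

Now choose $a \geq (k-1)r+1$ with $u_{a+r} = M_k$. By \eqref{eq:u2},
\[(1 - x^t) M_k \leq (1 - x^t M) M_{k-1}.\]
The hypothesis on $\alpha$ gives $x^t/(1-x^t) \geq \alpha/(1-\alpha) \geq 2^{1-k}$, and so
\[0 \leq \frac{1 - x^t M}{1 - x^t} = 1 - \frac{x^t}{1-x^t} (M-1) \leq 1 - \gamma.\]
It follows that $M_k \leq (1-\gamma)(1+\gamma) < 1$, a contradiction.

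For the second assertion, write $N - 1 = kr + b$ with $1 \leq b \leq m$. In the moving maximum, $X_1, \dots, X_N$ are determined by $\eta_1, \dots, \eta_{(k+1)r+b}$, and they all equal $1$ if $\eta_r = \eta_{2r} = \dots = \eta_{(k+1)r} = 1$. A union bound gives $h \geq \alpha/r$, and hence
\begin{equation}
\label{eq:starlower}
S_N \geq (\alpha/r)^{k+1}.
\end{equation}
On the other hand, $C_N \leq \alpha^{k+1+1/r}$. So $S_N > C_N$ when $\alpha < r^{-r(k+1)}$.
\end{proof}

\subsection{A Maximum Principle for One-Dependent Processes}
In this subsection $m=1$ and $x = \sqrt{\alpha}$. If $u_2 \leq 1$, then \eqref{eq:u1} gives $u_N \leq 1$ for all $N$. Otherwise, Theorem \ref{thm:gkv} gives $1 < u_2 \leq s_2$, and we compare $X$ with the following sequence.

\begin{definition}[Comparison Sequence]
For a one-dependent process with $u_2 > 1$, let
\[\theta = \frac{u_2 - 1}{s_2 - 1} \in (0,1], \qquad L_N = 1 - \theta + \theta s_N.\]
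\end{definition}

By construction $L_1 = u_1$ and $L_2 = u_2$. The equations \eqref{eq:s2} and \eqref{eq:s3} are not linear, so $L$ need not satisfy them. However, for each $a$ at least one of the two errors has the sign that we need.

\begin{lemma}
\label{lem:super}
Suppose that $u_2 > 1$, and let $a \geq 1$.
\begin{enumerate}[label=(\roman*)]
\item If $s_a \leq 1$, then $L_{a+2} \geq (1 - x L_2) L_a + x L_{a+3}$.
\item If $s_a > 1$, then $2 L_a L_{a+2} \geq L_a^2 + L_{2a+3}$, with strict inequality when $\theta < 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $i$ and $j$,
\[1 - \theta + \theta s_i s_j = L_i L_j + \theta(1-\theta)(s_i - 1)(s_j - 1).\]
Add $\theta$ times \eqref{eq:s2} to $1-\theta$ times the same equation for the constant sequence $1$. The result is
\[L_{a+2} - (1 - x L_2) L_a - x L_{a+3} = x \theta (1-\theta) (s_2 - 1)(1 - s_a).\]
As $s_2 > 1$, this proves (i). Treating \eqref{eq:s3} in the same way gives
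\begin{align*}
2 L_a L_{a+2} - L_a^2 - L_{2a+3} &= \theta(1-\theta)(s_a - 1)(s_a + 1 - 2 s_{a+2}) \\
&= \theta(1-\theta)(s_a - 1) \left(1 - \frac{s_{2a+3}}{s_a}\right),
\end{align*}
where the second line uses \eqref{eq:s3} again. The index $2a+3$ is odd, so $s_{2a+3} < 1$, and (ii) follows.
\end{proof}

\begin{lemma}
\label{lem:compare}
Suppose that $u_2 > 1$. Then $u_N \leq L_N$ for all $N \geq 1$. Moreover, if $\theta < 1$ and $s_a > 1$, then $u_{a+2} < L_{a+2}$.
\end{lemma}

\begin{proof}
Let $D = \sup_N (u_N - L_N)$, which is finite and nonnegative. Consider any $a \geq 1$ with $u_{a+2} = L_{a+2} + D$. We show that the existence of such an $a$ forces $D = 0$.

\begin{enumerate}[leftmargin=*, label=\emph{Case \Roman*.}]
\item $s_a \leq 1$

Subtract the inequality in Lemma \ref{lem:super}(i) from \eqref{eq:u2} with $t=1$. Since $L_2 = u_2$ and $1 - x u_2 \geq 0$, we get
\[D \leq (1 - x u_2) D + x D = D - x (u_2 - 1) D.\]
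Hence $D = 0$.

\item $s_a > 1$

The function $F(y) = y^2 - 2 y u_{a+2} + u_{2a+3}$ is increasing for $y \geq u_{a+2}$. We have $u_{a+2} \leq u_a \leq L_a + D$ by \eqref{eq:u1}, and $F(u_a) \geq 0$ by \eqref{eq:u3}. Therefore
\begin{align*}
0 \leq F(L_a + D) &\leq (L_a + D)^2 - 2 (L_a + D)(L_{a+2} + D) + L_{2a+3} + D \\
&= \big(L_a^2 + L_{2a+3} - 2 L_a L_{a+2}\big) + D \big(1 - 2 L_{a+2} - D\big).
\end{align*}
By Lemma \ref{lem:super}(ii), the first bracket is at most $0$. The same inequality gives $2 L_{a+2} \geq L_a > 1$, so the second bracket is negative. It follows that $D = 0$ and that the first bracket vanishes. The latter forces $\theta = 1$.
\end{enumerate}

By Lemma \ref{lem:decay} we have $u_N \to 0$, while $L_N \geq 0$. So if $D$ were positive, the supremum would be attained, necessarily at an index $a+2 \geq 3$. We have just ruled this out, and thus $D = 0$. Case II now shows that $u_{a+2} = L_{a+2}$ and $s_a > 1$ can hold together only if $\theta = 1$.
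\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $u_2 \leq 1$, then $u_N \leq 1$. If $u_2 > 1$, then $u_N \leq L_N \leq \max\{1, s_N\}$ by Lemma \ref{lem:compare}. This proves the formula. Now suppose that $u_N = \max\{1, s_N\}$. The case $N=2$ is Theorem \ref{thm:gkv}, so let $N \geq 3$.

\begin{enumerate}[leftmargin=*, label=\emph{Case \Roman*.}]
\item $u_2 > 1$

Here $u_N = L_N = \max\{1, s_N\}$. If $\theta < 1$, this forces $s_N = 1$. Then $s_{N-2} > 1$ by \eqref{eq:s1}, and Lemma \ref{lem:compare} gives $u_N < L_N$, a contradiction. So $\theta = 1$, which means that $u_2 = s_2 > 1$. By Theorem \ref{thm:gkv}, $X$ has the law of the moving maximum.

\item $u_2 \leq 1$

Here every $u_j$ is at most $1$, and $u_N = 1$. We first show that $u_3 = 1$. For odd $N$ this follows from \eqref{eq:u1}. For even $N$, \eqref{eq:u1} gives $u_2 = u_4 = 1$, so $[1101] = 0$ by \eqref{eq:word}. Then $[11011] = 0$, so $u_5 = u_2^2 = 1$, and again $u_3 = 1$.

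Consequently $[101] = 0$, and \eqref{eq:word} gives $u_{a+b+1} = u_a u_b$ for all $a, b \geq 1$. In particular $u_{a+2} = u_a$ for all $a$, and $u_2^2 = u_5 = 1$. Thus $X$ has the same run probabilities as the moving minimum, and hence the same law. \qedhere
\end{enumerate}
\end{proof}

\section{Applications of Run Maximization}
\label{sec:apps}

\subsection{Maxima, Words and Matrices}
Our first application bounds the distribution of the maximum of a real-valued sequence at every level above the median.

\begin{corollary}
Let $(Y_i)$ be a stationary $m$-dependent sequence of real random variables with marginal distribution function $F$. If $F(y) \geq 1/2$, then for all $N \geq 1$,
\[\PP\big(\max(Y_1, \dots, Y_N) \leq y\big) \leq F(y)^{(N+m)/(m+1)}.\]
For each $F$, there is such a sequence for which equality holds at all $y$ and $N$.
\end{corollary}

\begin{proof}
The case $F(y) = 1$ is trivial. Otherwise apply Theorem \ref{thm:half} to the indicators of the events $Y_i \leq y$. For equality, take $Y_i = \max(Z_i, \dots, Z_{i+m})$, where the $Z_i$ are independent with distribution function $F^{1/(m+1)}$.
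\end{proof}

The next two applications are finite statements with no error term. A \emph{factor} of a word is a block of consecutive letters.

\begin{corollary}
Let $n \geq r \geq 2$, and let $\mathcal{F}$ be a set containing at least half of the words of length $r$ over a finite alphabet. Then at most $|\mathcal{F}|^{n/r}$ words of length $n$ have all their factors of length $r$ in $\mathcal{F}$.
\end{corollary}

\begin{proof}
Let the alphabet have $q$ letters. We may assume that $|\mathcal{F}| < q^r$. Take independent uniformly random letters $V_i$, and let $X_i$ indicate that $V_i \cdots V_{i+r-1} \in \mathcal{F}$. This process is $(r-1)$-dependent and has density $|\mathcal{F}|/q^r \geq 1/2$. The number of words in question is $q^n p_{n-r+1}$, which is at most $|\mathcal{F}|^{n/r}$ by Theorem \ref{thm:half}.
\end{proof}

Equality holds when $\mathcal{F}$ consists of all words over a subalphabet.

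\begin{corollary}
Let $A$ be an $n \times n$ matrix, not necessarily symmetric, whose entries lie in $[0,1]$ and sum to $\alpha n^2$, where $0 < \alpha < 1$. For every $N \geq 2$, the entries of $A^N$ sum to at most
\[n^{N+1} \max\{C_{1,N}(\alpha), S_{1,N}(\alpha)\}.\]
\end{corollary}

\begin{proof}
Let $V_i$ be uniform on $\{1, \dots, n\}$ and $U_i$ uniform on $[0,1]$, all independent. Let $X_i$ indicate that $U_i \leq A_{V_i V_{i+1}}$. This process is one-dependent with density $\alpha$, and the entries of $A^N$ sum to $n^{N+1} p_N$. Now apply Theorem \ref{thm:one}.
\end{proof}

The first term is attained by the indicator matrix of a principal square block when $\sqrt{\alpha}\, n$ is an integer. The second is attained by the complement of such a block when $\sqrt{1-\alpha}\, n$ is an integer.

\subsection{The Transition Density for One-Dependent Processes}
For $m=1$ and odd $N$, the moving minimum is extremal at every density. For even $N$, the equality case of Theorem \ref{thm:one} shows that the extremal process changes exactly once.

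\begin{corollary}
For each even $N$ there is an $\alpha_N \in (0,1/2]$ such that $\cR_{1,N}(\alpha)$ is attained only by the moving maximum for $\alpha < \alpha_N$, and only by the moving minimum for $\alpha > \alpha_N$. Moreover, $\alpha_N = (1+o(1)) 2^{-N}$ as $N \to \infty$.
\end{corollary}

\begin{proof}
Regard $s_N$ as a continuous function of $\alpha$. It tends to infinity as $\alpha \to 0$, by \eqref{eq:starlower}, and $s_N(1/2) \leq 1$ by Theorem \ref{thm:half}. So $s_N(\alpha_N) = 1$ for some $\alpha_N \in (0,1/2]$.

Suppose that $\alpha < \beta$ and $s_N(\beta) \geq 1$. Let $X$ be the coordinatewise product of a moving maximum of density $\beta$ and an independent moving minimum of density $\alpha/\beta$. Then $X$ is one-dependent with density $\alpha$, and $u_N = s_N(\beta)$. Both $010$ and $101$ have positive probability in $X$, so it is neither a moving maximum nor a moving minimum. Theorem \ref{thm:one} gives $s_N(\beta) < \max\{1, s_N(\alpha)\}$, and hence $s_N(\alpha) > 1$. It follows that $s_N > 1$ on $(0, \alpha_N)$ and $s_N < 1$ on $(\alpha_N, 1)$.

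Finally, let $N = 2\ell$ and $\alpha = c 2^{-N}$, with $c > 0$ fixed. Substituting $j = \ell + 1 - i$ in \eqref{eq:star} gives
\[S_N = \sum_{i=0}^{\ell+1} \binom{\ell+1+i}{2i} h^{\ell+i} (1-h)^{\ell+1-i}.\]
Here $h = (1 + O(\alpha)) \alpha/2$ and the binomial coefficient is at most $(N+2)^{2i}$. The term $i=0$ therefore dominates, and $S_N = (1+o(1)) (\alpha/2)^\ell$. Thus $s_N(c 2^{-N}) \to c^{-1/2}$, which implies $2^N \alpha_N \to 1$.
\end{proof}

\subsection{Processes Beating Both Candidates}
We now prove Theorem \ref{thm:composite} by comparing a third process with the two candidates as $\alpha \to 0$. Day and Sarkar \cite{daysarkar} and Blekherman and Patel \cite{bp} used a comparison of this kind to disprove the corresponding dichotomy for subgraph densities. Our process replaces one very rare bit by several moderately rare ones, as do the mixed hubs of Liu and Zhao \cite{liuzhao}.

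\begin{proof}[Proof of Theorem \ref{thm:composite}]
Write $r = bd$ with $b, d \geq 2$. Let $(\xi_i)$ be independent bits with $\PP(\xi_i = 1) = \rho$. Set $X_i = 1$ if and only if, for some $0 \leq j < d$,
\[\xi_{i+j} = \xi_{i+j+d} = \dots = \xi_{i+j+(b-1)d} = 1.\]
Since $X_i$ is a function of $\xi_i, \dots, \xi_{i+m}$, the process is stationary and $m$-dependent. Choose $\rho$ so that its density is $\alpha$. A union bound gives $\rho^b \geq \alpha/d$.

Let $\ell \geq 1$ and $N = (\ell-1) r + 2$, so that $X_1, \dots, X_N$ depend on the bits indexed by $I = \{1, \dots, \ell r + 1\}$. The set $I$ contains exactly $\ell b$ multiples of $d$. If the bits at all of them equal $1$, then $X_1 = \dots = X_N = 1$. Hence
\[p_N(X) \geq (\alpha/d)^\ell = b^\ell (\alpha/r)^\ell.\]
For small $\alpha$, this exceeds $C_N = \alpha^{\ell + 1/r}$.

The moving maximum has the same run precisely when the set $\{i \in I : \eta_i = 1\}$ meets every interval of $r$ consecutive elements of $I$. Such a set has at least $\ell$ elements. If it has exactly $\ell$, then it leaves $\ell+1$ gaps in $I$, possibly empty, each of size at most $r-1$. The amounts by which these sizes fall short of $r-1$ are nonnegative integers with sum
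\[(\ell+1)(r-1) - (\ell r + 1 - \ell) = r-2,\]
and every such sequence of integers arises from exactly one set. So there are $\binom{\ell+r-2}{\ell}$ sets of this size. Since $h = (1+o(1)) \alpha/r$ as $\alpha \to 0$, we obtain
\[S_N = (1+o(1)) \binom{\ell+r-2}{\ell} (\alpha/r)^\ell.\]
Thus $p_N(X) > S_N$ for small $\alpha$ whenever $b^\ell > \binom{\ell+r-2}{\ell}$. The right side is a polynomial in $\ell$, so this holds for all large $\ell$. For $r=4$ and $\ell=4$ it reads $16 > 15$, and then $N = 14$.
\end{proof}

\section{Conclusion}
What remains open is the case $m \geq 2$ at low density. The construction for Theorem \ref{thm:composite} needs a proper divisor of $m+1$, which suggests our first question.

\begin{question}
Is $\cR_{m,N}(\alpha) = \max\{C_{m,N}(\alpha), S_{m,N}(\alpha)\}$ for all $N$ and $\alpha$ when $m+1$ is prime? In particular, does this hold for $m=2$?
\end{question}

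The construction also needs the run to be several times longer than the range of dependence.

\begin{question}
Does the same formula hold for every $m$ and $\alpha$ when $N \leq m+1$?
\end{question}

Finally, every value of $\cR_{m,N}$ determined here is attained by a function of $m+1$ consecutive independent variables.

\begin{question}
Is $\cR_{m,N}(\alpha)$ always equal to the supremum of $p_N$ over processes of density $\alpha$ of the form $X_i = f(U_i, \dots, U_{i+m})$, with $(U_i)$ independent and identically distributed?
\end{question}

\begin{thebibliography}{10}

\bibitem{agkv}
{\sc Aaronson, J., Gilat, D., Keane, M., and de Valk, V.}
\newblock An algebraic construction of a class of one-dependent processes.
\newblock {\em Annals of Probability 17}, 1 (1989), 128--143.

\bibitem{aharoni}
{\sc Aharoni, R.}
\newblock A problem on rearrangements of $(0,1)$ matrices.
\newblock {\em Discrete Mathematics 30\/} (1980), 191--201.

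\bibitem{ak}
{\sc Ahlswede, R., and Katona, G. O.~H.}
\newblock Graphs with maximal number of adjacent pairs of edges.
\newblock {\em Acta Mathematica Hungarica 32}, 1-2 (1978), 97--120.

\bibitem{alonfeldheim}
{\sc Alon, N., and Feldheim, O.~N.}
\newblock A note on general sliding window processes.
\newblock {\em Electronic Communications in Probability 19}, 66 (2014), 1--7.

\bibitem{bp}
{\sc Blekherman, G., and Patel, S.}
\newblock Threshold graphs maximize homomorphism densities.
\newblock {\em arXiv preprint\/} (2020).

\bibitem{daysarkar}
{\sc Day, A.~N., and Sarkar, A.}
\newblock On a conjecture of {N}agy on extremal densities.
\newblock {\em arXiv preprint arXiv:1910.13465\/} (2019).

\bibitem{devalk88}
{\sc de Valk, V.}
\newblock The maximal and minimal 2-correlation of a class of 1-dependent 0--1 valued processes.
\newblock {\em Israel Journal of Mathematics 62\/} (1988), 181--205.

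\bibitem{devalk94}
{\sc de Valk, V.}
\newblock {\em One-dependent processes: two-block-factors and non-two-block-factors}.
\newblock CWI Tracts, Amsterdam, 1994.

\bibitem{gkv}
{\sc Gandolfi, A., Keane, M., and de Valk, V.}
\newblock Extremal two-correlations of two-valued stationary one-dependent processes.
\newblock {\em Probability Theory and Related Fields 80\/} (1989), 475--480.

\bibitem{haiman}
{\sc Haiman, G.}
\newblock First passage time for some stationary processes.
\newblock {\em Stochastic Processes and their Applications 80\/} (1999), 231--248.

\bibitem{janson}
{\sc Janson, S.}
\newblock Runs in $m$-dependent sequences.
\newblock {\em Annals of Probability 12}, 3 (1984), 805--818.

\bibitem{katz}
{\sc Katz, M.}
\newblock Rearrangements of (0--1) matrices.
\newblock {\em Israel Journal of Mathematics 9\/} (1971), 53--72.

\bibitem{liuzhao}
{\sc Liu, Y.~P., and Zhao, Y.}
\newblock On the upper tail problem for random hypergraphs.
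\newblock {\em Random Structures \& Algorithms 58}, 2 (2021), 179--220.

\bibitem{nagy}
{\sc Nagy, D.~T.}
\newblock On the number of $4$-edge paths in graphs with given edge density.
\newblock {\em Combinatorics, Probability and Computing 26}, 3 (2017), 431--447.

\bibitem{yangzeng}
{\sc Yang, Y., and Zeng, J.}
\newblock Paths of odd order in graphs with given edge density.
\newblock {\em arXiv preprint arXiv:2607.05422\/} (2026).

\end{thebibliography}

\end{document}
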